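\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tcap}{\operatorname{cap}}

\begin{document}

\title{Wang tiles and residual entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in every dimension $d\ge2$, a nearest-neighbour lattice model whose entropy at zero temperature is positive and stays positive, for every $r$, under all sufficiently small translation-invariant perturbations of range $r$. Hence the third law of thermodynamics is not generic among classical interactions of a given finite range, however large. We also show that the allowed size of the perturbation has to decrease with $r$, for any model.
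\end{abstract}

\section{Introduction}

This paper is about the entropy per site that a classical lattice model retains when its temperature goes to zero, its \emph{residual entropy}. According to the third law of thermodynamics this quantity should vanish. Exceptions have long been known: the triangular antiferromagnet~\cite{Wannier}, square ice~\cite{Lieb}, or any set of Wang tiles of positive entropy when each mismatch costs one unit of energy. They are usually regarded as accidents. Their couplings are finely tuned, and a weak additional interaction is expected to lift the degeneracy.

Radin~\cite{Radin} turned this expectation into a theorem: the third law holds for generic short-range interactions. A generic short-range interaction has unbounded range, so one may ask whether the law is also generic among the interactions of a given finite range. For chains it is. Ground states are then described by the cycles of least mean weight in a finite graph, and generically there is only one such cycle (see~\cite{RS,MR}). In higher dimension the question has, to our knowledge, remained open.

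We show that the answer is negative for every $d\ge2$, and that a single nearest-neighbour model is a counterexample for all ranges at once. Its residual entropy survives every translation-invariant perturbation of range $r$ and size at most $r^{-d-o(1)}$, many-body terms included. It also survives small periodic perturbations, such as staggered fields. Among the consequences, no such perturbation selects a unique ground state, and one cannot reach entropy zero by forbidding finitely many patterns. The last point answers a question of Barbieri~\cite{Barbieri}.

Section~\ref{sec:tiles} describes the tileset. It is hierarchical, and its main feature is that macro-tiles carrying different information can be anagrams of each other. In Section~\ref{sec:entropy} we use this to find pairs of patterns with the same border and the same energy, and we prove that they are dense in suitable configurations of minimal energy density. This gives the main result, Theorem~\ref{thm:main}. Section~\ref{sec:range} discusses the role of the range and compares the result with earlier work.

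\section{Description of the tileset}\label{sec:tiles}

\subsection{Where the degeneracy comes from}

Fix $d\ge2$. A \emph{tile} is a unit cube with a colour on each of its $2d$ sides. A \emph{configuration} puts a tile of a given finite set on each site of a subset of $\Z^d$. A \emph{defect} is a pair of adjacent tiles which disagree on their common side, and a \emph{tiling} is a configuration without defects. Distances are taken in the maximum norm.

Consider the word $(g+1,g+2,\dots,g+Q)$ over $\Z/Q\Z$. It determines $g$, yet the number of occurrences of each letter does not depend on $g$. An energy which is a sum of one-letter terms cannot see $g$.

We shall write all the information of a hierarchical tileset in this way. A perturbation of range $r$ is then blind to what happens a few levels above the scale $r$. We also allow departures from this hierarchy of anagrams, with two properties.
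\begin{enumerate}
\item Near any departure which the perturbation can see, there is a large cube with two fillings that it cannot tell apart.
\item Some tilings have a positive density of such cubes, and no departure that the perturbation can see.
\end{enumerate}
Whether the perturbation favours the departures or not, some entropy is left.

\subsection{Boards}

Let $\Sigma=\{0,1,\dots,|\Sigma|-1\}$. A \emph{board} of size $N$ is a cube of $N^d$ unit \emph{cells}, with a relation $R_p\subset\Sigma^{2d}$ for each cell $p$. A \emph{solution} writes a letter on each side of each cell (one letter for a shared side), so that all relations hold. A cell is \emph{empty} if $R_p=\{(0,\dots,0)\}$. The next lemma is the usual layout of Durand, Romashchenko and Shen~\cite{DRS}.

\begin{lemma}\label{lem:board}
Let $\pi$ be the table of a deterministic one-tape Turing machine. There is an alphabet $\Sigma$, computable from $\pi$, with the following property. For every word $\omega$, every $b\ge1$ and every multiple $N$ of $4$ with $N\ge 20d(b+|\omega|)$, there is a board of size $N$ such that:
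\begin{enumerate}
\item[(i)] on each face of the board, $b$ cell sides, the \emph{ports}, carry a bit and the others carry $0$; the positions of the ports do not depend on $\omega$ and are the same on opposite faces;
\item[(ii)] words $c_1,\dots,c_{2d}$ written on the ports extend to a solution if and only if the machine accepts $\omega c_1\cdots c_{2d}$ in fewer than $N/4$ steps, and this solution is unique;
\item[(iii)] a cell touching a face is empty, unless it has a port; in that case it touches only one face, copies the bit to its opposite side, and has $0$ on its other sides;
\item[(iv)] every line of cells in the second coordinate direction contains an empty cell;
\item[(v)] for fixed $\pi$, the relation $R_p$ is computable in time polynomial in $b+|\omega|+\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the plane $p_3=\dots=p_d=N/2$. The square $[N/2,3N/4)^2$ holds the space-time diagram of the machine, with the standard rules, and its last row must show acceptance. The word $\omega$ is built into the first row. Each of the other $2db$ input bits arrives from below, along its own column.

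For $1\le i\le b$, the two $i$-th ports of the first direction are the ends of row $2i$, and their wires follow this row to their columns (the western one has the column further west). Number the remaining pairs of opposite ports by $1\le i\le(d-1)b$. The two wires of pair $i$ run straight from their ports into column $i$ of the plane. They leave it eastwards, one along row $2b+4i$ and the other along row $2b+4i+2$, to reach their input columns. Wires may share a cell but never a side. All other cells are empty.

A column joining two ports has an empty cell between the two rows where its wires turn, and every other line in the second direction ends with an empty cell. This gives (iv). The other properties are immediate.
\end{proof}

\subsection{Construction of the blocks}\label{sec:blocks}

Take three boards as in Lemma~\ref{lem:board}, with the same $\Sigma$, $b$ and $N$, indexed by a \emph{grade} $\ell\in\{0,1,2\}$. Identify opposite faces, so that the cells form the torus $(\Z/N\Z)^d$. We now replace each cell by a block of tiles.

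Choose $2d$ pairwise coprime integers $m_{a,i}\ge|\Sigma|$, for $1\le a\le d$ and $i\in\{0,1\}$, and let $Q$ be their product. A cell side separating the coordinates $p_a=i-1$ and $p_a=i$ receives the \emph{modulus} $m_{a,\,i\bmod2}$. This is consistent because $N$ is even. The $2d$ sides of a cell have different moduli. By the Chinese remainder theorem, a tuple of letters on these sides is the tuple of residues of a unique $g\in\Z/Q\Z$. For a \emph{label} $\lambda=(p,\ell)$, let $G_\lambda\subset\Z/Q\Z$ correspond in this way to the relation $R_p$ of board $\ell$.

Put $M=3Q+2$. For $g\in G_\lambda$ we define a tiling $B(\lambda,g)$ of a cube of size $M$, called a \emph{block}. Assume first that $d=2$. The sites are the $(x,y)$ with $0\le x,y\le3Q+1$. Columns $0$ and $3Q+1$ are the west and east \emph{walls}. Rows $0$ and $3Q+1$ are the \emph{lids}. The other rows, the \emph{middle rows}, form three \emph{bands} of $Q$ consecutive rows.

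In each band one wall is \emph{open} and the other is \emph{counting} (Figure~\ref{fig:block}). For $i=1,2$, band $i$ is open to the west if $p_1+i$ is even, and to the east otherwise. Band $3$ is open to the east. Let $\kappa_W(y)$ and $\kappa_E(y)$ be the numbers of rows among $1,\dots,y$ in which the west, respectively the east, wall is counting. Thus
\[
\kappa_W(y)+\kappa_E(y)=y .
\]
Each middle row $y$ has a \emph{signal}. In bands $1$ and $2$ it is $g+y$, reduced by the modulus of the cell side on which the band is open. In band $3$ it is $1$ if $g+y\in G_\lambda$, and $0$ otherwise.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[gray!45] (7.4,0.6) rectangle (8,2.6);
\fill[gray!45] (0,2.6) rectangle (0.6,6.6);
\draw (0,0) rectangle (8,7.2);
\draw (0.6,0)--(0.6,7.2) (7.4,0)--(7.4,7.2);
\foreach \h in {0.6,2.6,4.6,6.6} {\draw (0,\h)--(8,\h);}
\node at (4,1.6) {band 1}; \node at (4,3.6) {band 2}; \node at (4,5.6) {band 3};
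\node at (4,0.3) {\scriptsize lid}; \node at (4,6.9) {\scriptsize lid};
\node at (7.7,6.3) {$\star$};
\draw[->] (0.3,1.6)--(-1,1.6) node[left] {\small to the west neighbour};
\draw[->] (7.7,3.6)--(9,3.6) node[right] {\small to the east neighbour};
\node[right] at (8.2,5.6) {\small test of $g\in G_\lambda$};
\end{tikzpicture}
\caption{A block with $p_1$ odd. The counting walls are grey.}
\label{fig:block}
\end{figure}

Colours of different kinds in the following lists are different. A side \emph{internal} to the block carries $\lambda$ and the following data.
\begin{enumerate}
\item[(1)] Between $(x,y)$ and $(x,y+1)$, for $1\le x\le3Q$: the value $g+x+y \bmod Q$.
\item[(2)] Between $(x,y)$ and $(x+1,y)$ in a middle row: the number $x$ and the number of the band. In addition, $g+x+y\bmod Q$ if $1\le x<3Q$, and the signal if the side touches the open wall.
\item[(3)] Between $(x,y)$ and $(x+1,y)$ in a lid: the word ``top'' or ``bottom''. In addition, the number $x$ if the cell $p$ is empty.
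\item[(4)] Between $(x,y)$ and $(x,y+1)$ in a wall: the name of the wall and its counter $\kappa_W(y)$ or $\kappa_E(y)$. As an exception, $\kappa_E(3Q)$ is replaced by a special symbol $\star$.
\end{enumerate}
An \emph{external} side lies on a cell side of the torus. It carries the name of this cell side, the grade $\ell$ \emph{unless the cell side lies on a face of the board}, and the following data.
\begin{enumerate}
\item[(5)] On the west and east: the signal at an open wall of band $1$ or $2$; the number $y$ at a corner; nothing otherwise.
\item[(6)] On the south and north: the number $x$ at a corner; otherwise $g+x$, reduced by the modulus of the cell side.
\end{enumerate}
Corner marks are kept distinct from all other data.

If $d\ge3$, the block is a stack of $M^{d-2}$ copies of this planar block, its \emph{slices}. Every colour also records the position of its side in the last $d-2$ directions, modulo $M$. A side orthogonal to one of these directions carries $\lambda$ if it is internal, and the name and grade as above if it is external. For $1\le x,y\le3Q$ it also carries $g+y$, reduced modulo $Q$ if it is internal and by the modulus of the cell side if it is external. At the four corners of a slice it carries $(x,y)$ instead.

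Two blocks of adjacent cells, with the same grade or separated by a face of the board, match exactly when their values of $g$ have the same residue on the common cell side. For the first direction, note that the two blocks use the same band for this side.

\begin{lemma}\label{lem:anagram}
For fixed $\lambda$, the blocks $B(\lambda,g)$ are anagrams: each tile occurs the same number of times in all of them.
\end{lemma}

\begin{proof}
If the cell is empty there is only one block. Otherwise consider one slice. The corners and the counting walls do not depend on $g$. In a given band and a given column with $1\le x\le3Q$, the tile is a function of $g+y\bmod Q$, which takes each value once. The same holds for the open walls, because the counter of a wall is constant where it is open. The only exception is the tile at $(3Q+1,3Q)$, which has the colour $\star$. Its signal is always $1$, since $g+3Q=g\in G_\lambda$, so it always replaces the same tile by the same tile. Finally, a lid tile other than a corner is a function of $g+x\bmod Q$, which takes each value three times.
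\end{proof}

\subsection{The blocks are forced}

Our tileset consists of all the tiles that occur in the blocks $B(\lambda,g)$. Every tile has an internal side, so it determines its label.

\begin{lemma}\label{lem:rigid}
In a tiling of a box by these tiles, everything outside a margin of width $O(MN)$ is a grid of blocks.
\end{lemma}

\begin{proof}
We first work in a plane parallel to the first two directions. The label is transmitted across internal sides.

\emph{Lines.} By (2), a tile from a middle row lies in a horizontal run of $M$ tiles with $x=0,\dots,3Q+1$, all from the same band. Call this run a \emph{line}. Its tiles with $1\le x\le3Q$ have a common value $u$ of $g+y$, and the open wall receives the signal of $u$. The counting wall determines a row number $y$, the \emph{height} of the line. The walls have the counters $\kappa_W(y-1),\kappa_E(y-1)$ below and $\kappa_W(y),\kappa_E(y)$ above, except that the last one may be replaced by $\star$. This can happen only in band $3$ and with $u\in G_\lambda$.

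\emph{Stacks.} The tile above the west end of a line is either the west end of another line or a north-west corner. In the first case, our line does not show $\star$, and adding the two counters shows that the new line has height $y+1$. By (1) its value is $u+1$. In the second case, (1), (3) and (4) force a complete top lid, ending in a north-east corner. Then our line shows $\star$, so it is in band $3$ and $u\in G_\lambda$. The west wall is counting in this band, so $\kappa_W(y)=\kappa_W(3Q)$ gives $y=3Q$.

In the same way, below a line there is either a line of height $y-1$ or a complete bottom lid. In the latter case both counters are $0$ and $y=1$. So every line belongs to a stack of lines of heights $1,\dots,3Q$ between two lids. Their values are $g+1,\dots,g+3Q$, with $g=g+3Q\in G_\lambda$. This stack is a slice of $B(\lambda,g)$.

\emph{Lids.} Two corners never match across a side of kind (4), so a corner is adjacent to a line and belongs to its slice. The same holds for another lid tile, unless a top lid tile lies directly on a bottom lid tile. Suppose that this happens. The west neighbours of these two tiles are lid tiles or corners. They match each other, so neither is a corner. Hence the pair extends to a strip of length $M$ and height $2$.

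By (6), the row above this strip consists of $M$ bottom lid tiles of the next cell, none of them a corner. None can belong to a slice, since the lid of a slice has only $M-2$ tiles between its corners. So each lies directly under a top lid tile, and we get a new strip. By Lemma~\ref{lem:board}(iv), after at most $2N$ repetitions we reach an empty cell. There the lid tiles know $x$, and a run of $M$ of them without a corner is impossible.

Thus every tile lies in a slice. If $d\ge3$, the corner marks align consecutive slices, and the values $g+y$ make them use the same $g$, so they form blocks. The corner marks on external sides align adjacent blocks.
\end{proof}

A \emph{macro-tile} of grade $\ell$ is a tiling of a cube of size $MN$ by blocks with labels $(p,\ell)$, each block at its position $p$. Macro-tiles of grade $\ell$ correspond bijectively to solutions of board $\ell$. External sides carry the name of the cell side and, inside the board, the grade. So a grid of blocks is, up to a margin, a grid of macro-tiles.

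We give each tile a \emph{cap}. Tiles of grade $0$ or $1$ have cap $0$. The tile at the origin of a block with label $(0,2)$ has cap $1$. All other tiles of grade $2$ have cap $2$.

\subsection{Existence of the hierarchy}

We close the construction with the fixed-point method of~\cite{DRS}, using variable zoom factors. Given a table $\pi$ and a large integer $k$, let $\tau_k^\pi$ be the tileset built above from the boards of $\pi$ with
\[
N=k!,\qquad b=(k+1)^2,\qquad \omega=(\pi,k,\ell),
\]
where $k$ is written in unary. For fixed $\pi$, the colours of $\tau^\pi_k$ can be coded by $O(k\log k)$ bits, which we pad to $k^2$ bits.

Consider the machine which, on input $(\pi,k,\ell)\,c_1\cdots c_{2d}$, accepts when $c_1,\dots,c_{2d}$ are the colours of a tile $T\in\tau^\pi_{k+1}$ and $\ell\le\tcap(T)$. To decide this it reads the label from an internal side, computes one relation of one board, and inspects at most $Q$ blocks. By Lemma~\ref{lem:board}(v), for fixed $\pi$ this takes time polynomial in $k$.

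Now let $\pi$ be the table of this machine, and write $\tau_k=\tau_k^\pi$. Choose $k_0$ such that, for all $k\ge k_0$, the boards exist, the colours fit, and the running time is below $k!/4$. Put $\zeta_k=M\cdot k!$. By Lemma~\ref{lem:board}(ii), the macro-tiles of $\tau_k$ are indexed by the pairs $(T,\ell)$ with $T\in\tau_{k+1}$ and $\ell\le\tcap(T)$. We write them $S_\ell(T)$ and call $T$ their \emph{type}.

\begin{prop}\label{prop:hier}
For $k\ge k_0$ the following hold.
\begin{enumerate}
\item[(a)] $S_\ell(T)$ determines $T$ and $\ell$. The colours on one of its faces depend only on the colour of the corresponding side of $T$. Two macro-tiles placed face to face match if and only if their types do.
\item[(b)] All tiles of $S_0(T)$ and $S_1(T)$ have cap $0$. One tile of $S_2(T)$ has cap $1$ and the others have cap $2$.
\item[(c)] A $\tau_k$-tiling of a box is a grid of macro-tiles, outside a margin of width $O(\zeta_k)$. The tile at a vertex of a macro-tile occurs at no other position in any macro-tile.
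\item[(d)] The macro-tiles $S_0(T)$, $T\in\tau_{k+1}$, are anagrams of each other.
\item[(e)] The tiles of $S_0(T)$ along a face depend only on the colour of the corresponding side of $T$. The tiles that touch two faces do not depend on $T$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), the faces show the port words and do not show the grade. Item (b) is the definition of the cap. Item (c) follows from Lemma~\ref{lem:rigid} and from the fact that a corner tile knows its label and its place in the block. For (d), each $S_0(T)$ has one block of each label $(p,0)$, and we apply Lemma~\ref{lem:anagram}. Item (e) follows from Lemma~\ref{lem:board}(iii).
\end{proof}

The tileset of this paper is $\tau=\tau_{k_0}$. Let $L_{k_0}=1$ and $L_{k+1}=\zeta_kL_k$. A \emph{$k$-supertile} of type $T\in\tau_k$ is a $\tau$-tiling of a cube of size $L_k$, obtained from $T$ by repeatedly replacing every tile by a macro-tile of that type. It is \emph{plain} if only the grade $0$ is used. By (a) a supertile determines its type and all the grades used. By (b), a type of cap $0$ has only its plain supertile.

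\begin{lemma}\label{lem:super}
Two $k$-supertiles occurring in a configuration are equal or disjoint. Moreover there is a constant $C\ge2$, independent of $k$, with the following property. If a configuration is defined and has no defect within distance $CL_k$ of a site $v$, then $v$ lies in the central member of a $3\times\dots\times3$ array of $k$-supertiles forming a tiling.
\end{lemma}

\begin{proof}
Suppose that two $(k+1)$-supertiles overlap. By induction their $k$-supertiles lie on a common grid and have the same types in the overlap. The overlap of two cubes of equal size contains a vertex of the first. By (c) this is the same vertex of the second, so the cubes coincide.

For the second claim, apply (c) and (a) at the levels $k_0,\dots,k-1$ in turn. The margins add up to $O(\sum_{i\le k}L_i)=O(L_k)$.
\end{proof}

\section{Positive residual entropy}\label{sec:entropy}

\subsection{Definitions}

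Our model has one spin at each site, with values in $\tau$. Its energy is the number $D(\eta)$ of defects of the configuration $\eta$.

A \emph{perturbation} of range $r$ and period $q$ is a family $\varphi=(\varphi_v)_{v\in\Z^d}$ of real functions, invariant under the translations of $q\Z^d$, such that $\varphi_v(\eta)$ depends only on the tiles of $\eta$ in the \emph{window} $v+[0,r)^d$. It is translation invariant when $q=1$. Its norm is $\|\varphi\|=\sup_{v,\eta}|\varphi_v(\eta)|$. For a configuration $\eta$ on $\Lambda_n=[0,n)^d$, put
\[
E_n(\eta)=D(\eta)+\sum_{v}\varphi_v(\eta),
\]
where the sum is over the windows contained in $\Lambda_n$. The pressure and the ground-state energy are the usual limits
\[
P(\beta)=\lim_n n^{-d}\log\sum_\eta \exp(-\beta E_n(\eta)),\qquad e=\lim_n n^{-d}\min_\eta E_n(\eta).
\]
The function $P(\beta)+\beta e$ is nonnegative and nonincreasing. The \emph{residual entropy} is
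\[
s(\varphi)=\lim_{\beta\to\infty}\bigl(P(\beta)+\beta e\bigr).
\]
An equilibrium state with energy density $u\ge e$ has entropy $P(\beta)+\beta u\ge s(\varphi)$, and this entropy tends to $s(\varphi)$ as $\beta\to\infty$. See~\cite{AL} for the relation with the degeneracy of ground states. A \emph{ground-state measure} is an invariant measure of energy density $e$.

Two different patterns with the same border are called a substitutive pair by Durand, Gamard and Grandjean~\cite{DGG}, who prove that the Kari--Culik tileset has positive entropy by showing that such pairs are dense in its tilings. We use the same criterion, for pairs whose two members also have the same energy.

From now on we fix $r$, $q$ and $\varphi$. Let $j\ge k_0$ be the least integer such that $L_j\ge r$ and $q$ divides $L_j$. It exists because $(k-1)!$ divides $L_k$ for $k>k_0$.

\subsection{What the perturbation cannot see}

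A plain $k$-supertile occupying a cube $A$ is \emph{regular} if the $2^d$ cubes $A+L_k\delta$, $\delta\in\{0,1\}^d$, are occupied by plain $k$-supertiles which together form a tiling. Its \emph{weight} is $\sum_{v\in A}\varphi_v$, and its \emph{phase} is its position modulo $q$.

\begin{lemma}\label{lem:weight}
The weight of a regular $(j+1)$-supertile depends only on its type and its phase. The weight of a regular $(j+2)$-supertile depends only on its phase.
\end{lemma}

\begin{proof}
Let $A$ be a regular $(j+1)$-supertile of type $T$. Since $r\le L_j$, the windows of its sites meet only $A$ and the $j$-supertiles of the neighbours $A+L_{j+1}\delta$ which touch $A$. These are plain, so they are determined by their types. If $\delta$ has one nonzero coordinate, Proposition~\ref{prop:hier}(e) shows that these types depend only on a colour of $T$. Otherwise it shows that they are constant. This proves the first claim.

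A regular $(j+2)$-supertile consists of regular $(j+1)$-supertiles, all of the same phase. By Proposition~\ref{prop:hier}(d), the multiset of their types is always the same.
\end{proof}

Let $e_*$ be the smallest weight of a regular $(j+2)$-supertile, over all phases, divided by $L_{j+2}^d$. Then $|e_*|\le\|\varphi\|$.

A \emph{switch} is a $(j+3)$-supertile whose type $T$ has cap $1$. There are exactly two switches of type $T$. They are obtained from $S_0(T)$ and from $S_1(T)$, by replacing every tile by its plain $(j+2)$-supertile. To \emph{flip} a switch is to replace it by the other one.

\begin{lemma}\label{lem:flip}
Flipping a switch in any configuration $\eta$ on $\Lambda_n$ leaves $E_n(\eta)$ unchanged.
\end{lemma}

\begin{proof}
Both versions of the switch are arrays of plain $(j+1)$-supertiles. Their types come from the same number of macro-tiles of grade $0$, so by Proposition~\ref{prop:hier}(d) they form the same multiset.

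The outer layers of the two arrays are identical. Indeed, by (e), a type in the outer layer is determined by a colour on a face of $S_\ell(T)$, and by (a) this colour does not depend on $\ell$. In particular $D$ does not change.

Call \emph{upper} a $(j+1)$-supertile of the array which touches a face where some coordinate is maximal. If $v$ lies outside the switch or in an upper supertile, its window meets the switch only in the outer layer, so $\varphi_v$ does not change. The other $(j+1)$-supertiles are regular and have a common phase. The multiset of their types is the same in both versions, because this is true of the whole array and of its upper part. By Lemma~\ref{lem:weight} their total weight does not change.
\end{proof}

Let $F(\eta)$ be the number of switches in $\eta$. They are disjoint by Lemma~\ref{lem:super}, so they can be flipped independently. Hence, for every $\eta$ on $\Lambda_n$,
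\begin{equation}\label{eq:Z}
\sum_{\eta'}\exp(-\beta E_n(\eta'))\ \ge\ 2^{F(\eta)}\exp(-\beta E_n(\eta)).
\end{equation}

\subsection{Density of the switches}

We first show that the energy density $e_*$ is reached with many switches. We then show that one cannot go below it without many switches. The second step is an exact form of the link between small fluctuations of pattern counts and stability, found by Mi\k{e}kisz~\cite{Miekisz}. The constants in $O(n^{d-1})$ may depend on $r$, $q$ and $\varphi$.

\begin{prop}\label{prop:upper}
For infinitely many $n$ there is a configuration $\eta$ on $\Lambda_n$ with
\[
E_n(\eta)\le e_*n^d+O(n^{d-1})\qquad\text{and}\qquad F(\eta)\ge \frac{n^d}{3L_{j+4}^d}.
\]
In particular $e\le e_*$.
\end{prop}

\begin{proof}
Take a large $K$ and a tile of cap $2$ in $\tau_K$. Expand it, always with the largest allowed grade, until we have an array of tiles of $\tau_{j+3}$. Then replace each of these by its plain supertile.

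By Proposition~\ref{prop:hier}(b), the proportion of tiles of cap $2$ at level $j+4$ is at least $\prod_{k\ge k_0}(1-\zeta_k^{-d})\ge1/2$, and each of them produces a switch. All $(j+2)$-supertiles are plain, and all are regular except along the boundary. Put the result in $\Lambda_n$, where $n=L_K+q$, at a phase for which the weight is least. Fill the $O(n^{d-1})$ remaining sites arbitrarily.
\end{proof}

Put $\rho=CL_{j+4}$, with $C$ as in Lemma~\ref{lem:super}, and
\[
\varepsilon=\frac{1}{2\,(3\rho)^d}.
\]

\begin{prop}\label{prop:lower}
If $\|\varphi\|\le\varepsilon$, every configuration $\eta$ on $\Lambda_n$ satisfies
\[
E_n(\eta)\ge e_*n^d-F(\eta)-O(n^{d-1}).
\]
\end{prop}

\begin{proof}
Let $v$ be a site at distance more than $\rho$ from every defect, from every switch and from the boundary of $\Lambda_n$. By Lemma~\ref{lem:super}, it lies in the central member of an array of $3^d$ supertiles of level $j+4$, and none of them contains a switch. By Proposition~\ref{prop:hier}(b), none of them was expanded with grade $2$ at the first step. So all their $(j+3)$-supertiles have types of cap $0$ and are plain. Therefore $v$ lies in a regular $(j+2)$-supertile.

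It follows that the number $I$ of sites outside the regular $(j+2)$-supertiles satisfies
\[
I\le(3\rho)^d\bigl(D(\eta)+F(\eta)\bigr)+O(n^{d-1}).
\]
The regular supertiles are disjoint, and each has weight at least $e_*$ per site. Every other site contributes at least $-\varepsilon\ge e_*-2\varepsilon$. Hence
\[
E_n(\eta)\ \ge\ D(\eta)+e_*n^d-2\varepsilon I\ \ge\ e_*n^d-F(\eta)-O(n^{d-1}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$, and consider the nearest-neighbour model on $\Z^d$ which charges one unit of energy for each defect of the tileset $\tau$. For all $r,q\ge1$ there is $\varepsilon>0$ such that $s(\varphi)>0$ for every perturbation $\varphi$ of range $r$ and period $q$ with $\|\varphi\|\le\varepsilon$. For $q=1$ one can take $\varepsilon=r^{-d-o(1)}$.
\end{theorem}

\begin{proof}
We claim that there are $c>0$ and configurations $\eta_n$, for infinitely many $n$, with
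\begin{equation}\label{eq:good}
E_n(\eta_n)=e\,n^d+o(n^d)\qquad\text{and}\qquad F(\eta_n)\ge c\,n^d-o(n^d).
\end{equation}
We know that $e\le e_*$. If $e=e_*$, take the configurations of Proposition~\ref{prop:upper}. If $e<e_*$, take minimizers of $E_n$, and Proposition~\ref{prop:lower} gives $c=e_*-e$. By \eqref{eq:Z} and \eqref{eq:good} we have $P(\beta)+\beta e\ge c\log2$ for every $\beta$. So $s(\varphi)\ge c\log 2$.

Let $q=1$ and let $r$ be large. Then $L_{j-1}<r$, and $\log L_{j-1}$ is at least a constant times $j^2$. On the other hand $\log(L_{j+4}/L_{j-1})=O(j\log j)$. Thus $L_{j+4}=r^{1+o(1)}$, which gives the value of $\varepsilon$.
\end{proof}

\begin{cor}\label{cor:generic}
For every $r\ge2$, the space of translation-invariant interactions of range $r$ on $\tau^{\Z^d}$ contains a ball in which every interaction has positive residual entropy and several ground-state measures.
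\end{cor}

\begin{proof}
Only the last point is new. In the configurations of \eqref{eq:good}, set all switches to grade $0$, or all to grade $1$. By Lemma~\ref{lem:super} this creates no new switch. Averaging over translations and passing to the limit gives two ground-state measures. Switches of grade $1$ have frequency zero in the first and at least $c$ in the second.
\end{proof}

The next statement answers Question~3.19 of~\cite{Barbieri}, which asks for a subshift of finite type containing no subshift of finite type of entropy zero.

\begin{cor}
The set of $\tau$-tilings of $\Z^d$ is nonempty, and each of its nonempty subshifts of finite type has positive topological entropy.
\end{cor}

\begin{proof}
Tilings exist because there are arbitrarily large supertiles. Let $Y$ be a nonempty subshift obtained by forbidding some patterns on $[0,r)^d$. Let $\varphi_v$ be $\varepsilon$ if the window of $v$ shows a forbidden pattern, and $0$ otherwise. Then $e=0$. A limit point of invariant equilibrium states, as $\beta\to\infty$, has energy zero, so it is carried by $Y$. By upper semicontinuity its entropy is at least $s(\varphi)>0$.
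\end{proof}

\subsection{Open problems}

When $e=e_*$ and $q=1$, our proof gives $s(\varphi)\ge r^{-d-o(1)}$. When $e<e_*$ it gives a bound that depends on $\varphi$. Is there a model whose residual entropy is bounded below uniformly on each of the balls of Theorem~\ref{thm:main}?

The radius of these balls is $r^{-d-o(1)}$, and we show below that no model can do better than $O(1/r)$. What is the best possible exponent?

Our tileset is very large. Does the same phenomenon occur for a small tileset, or for a model that was not designed for the purpose?

\section{Range, symmetry and genericity}\label{sec:range}

One may wonder whether $\varepsilon$ could be independent of $r$. It cannot, by the familiar device of rewarding a periodic configuration of nearly minimal energy.

\begin{prop}
Every translation-invariant finite-range interaction admits, for all large $n$, a translation-invariant perturbation of range $4n+1$ and norm $O(1/n)$ after which all ground-state measures have entropy zero.
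\end{prop}

\begin{proof}
For a cube $A$ of size $n$, let $E_A$ be the sum of the local energies of the sites of $A$. Choose $c>0$, independent of $n$, such that changing a configuration outside $A$ changes $E_A$ by at most $cn^{d-1}$. Let $\xi$ be the $n$-periodic configuration which agrees on $A$ with a minimizer of $E_A$. Its energy $a$ per period is at most $\min E_A+cn^{d-1}$.

Let $\varphi_v$ be $2c/n$ if the pattern on $v+[-2n,2n]^d$ does not occur in $\xi$, and $0$ otherwise. Consider any configuration and any cube $A$ of size $n$. If some $\varphi_v$ with $v\in A$ vanishes, then $E_A=a$. If none does, then $\sum_{v\in A}\varphi_v=2cn^{d-1}$. In both cases
\[
E_A+\sum_{v\in A}\varphi_v\ \ge\ a+\frac12\sum_{v\in A}\varphi_v .
\]
The configuration $\xi$ reaches the value $a$. So in a ground-state measure all $\varphi_v$ vanish almost surely, and the measure is carried by $n$-periodic configurations.
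\end{proof}

This explains why Corollary~\ref{cor:generic} does not conflict with the generic third law of~\cite{Radin}. Our model is a limit of models that obey the law, but their ranges must tend to infinity. There is a similar picture for forbidden patterns. Finitely many of them suffice to make the entropy of any subshift of finite type arbitrarily small~\cite{Desai,Barbieri}, but for $\tau$ they never bring it to zero.

Robust degeneracies have been found before, with restrictions on the perturbation. Watson, Canright and Somer~\cite{WCS} describe chains which violate the third law on an open set of couplings, provided that certain symmetries are kept exact. Knauf~\cite{Knauf} studies degeneracies of Ising configurations which no translation-invariant two-body interaction can lift. In Theorem~\ref{thm:main} no symmetry is imposed other than periodicity, and all classical many-body terms of the given range are allowed.

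Two features of the tileset have relatives in earlier work. Durand and Romashchenko~\cite{DR} make every admissible small pattern appear in every macro-tile, in order to obtain minimality. To control energies we need every tile to appear the same number of times, and this is what the blocks achieve. Boyle, Pavlov and Schraudner~\cite{BPS} force arbitrarily large featureless regions in systems of positive entropy. The tiles of cap $1$ play this role here, at every level of the hierarchy, and each of the regions they force contains a choice.

\end{document}
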